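\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}\def\E{\mathbb{E}}\def\cA{\mathcal{A}}
\def\sgn{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\ \rule[-2pt]{3pt}{6pt}\medskip}

\begin{document}

\title{\bf Elliptic Dyson models realized as eigenvalue processes\\
on loop groups, and their infinite-particle limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyson's Brownian motion model with $\beta=1,2,4$ is the eigenvalue process of a real, complex or quaternionic matrix. We prove the corresponding theorem for the elliptic Dyson model, in which $N$ particles on a circle repel each other through a theta function with time-dependent modulus. The matrix process is a Brownian motion on the loop group of ${\rm GL}_N$ extended by dilations. An anomaly in its It\^o formula requires the modulus to move $\beta/2$ times as fast as in Katori's definition. For every $\beta>0$, the same speed makes the generator conjugate to the non-stationary elliptic Calogero-Moser-Sutherland operator. We also construct the infinite-particle limit for all $\beta>0$ and all speeds, including the colliding regime $\beta<1$, which answers a question of Katori. The limit is the unique shift-invariant solution of an infinite system of stochastic differential equations.
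\end{abstract}

\section{Introduction}

Let $\F$ be $\R$, $\C$ or the quaternions, and put $\beta=\dim_\R\F$ and $k=\beta/2$. The eigenvalues of a Brownian motion (BM) in the $N\times N$ Hermitian matrices over $\F$ solve the stochastic differential equations (SDEs)
$$
dX_j=dB_j+k\sum_{l\ne j}\frac{dt}{X_j-X_l},\qquad 1\le j\le N .
$$
For unitary matrices, $1/x$ is replaced by a cotangent \cite{Dys62}. If $G(u)$ is a BM on ${\rm GL}_N(\F)$, the logarithms of the eigenvalues of $G^*G$ solve
\begin{equation}
dY_j=dW_j+\frac k2\sum_{l\ne j}\coth\frac{Y_j-Y_l}{2}\,du
\label{HO}
\end{equation}
(see \cite{NRW86,BJ02}). In these three cases the generator is conjugate to the rational, trigonometric or hyperbolic Calogero-Moser-Sutherland (CMS) Hamiltonian with coupling $k(k-1)$. Our subject is the fourth case, the elliptic one. Two lines of earlier work lead to it.

\medskip
\noindent{\bf Katori's elliptic Dyson model}
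\medskip

Let $\beta=2k>0$ be arbitrary and $N\ge2$. By scaling and translation, we take a circle of length $N$ and the time interval $[-t_*,0)$. For a constant $c>0$, which we call the {\it modular speed}, put
$$
\theta_t(x)=\vartheta_1\Big(\frac xN;\frac{2\pi\sqrt{-1}\,c|t|}{N}\Big),
\qquad \overline x=\sum_{j=1}^N(x_j-j)+\frac N2 ,
$$
where $\vartheta_1$ is Jacobi's theta function. We write eDYS$^{(\beta,c)}$ for the solution of
\begin{equation}
dX_j=dB_j+k\Big[\sum_{l\ne j}(\log\theta_t)'(X_j-X_l)+(\log\theta_t)'(\overline X)\Big]dt,
\qquad 1\le j\le N,
\label{eDYS}
\end{equation}
in the region $x_1\le\dots\le x_N\le x_1+N$, $0\le\overline x\le N$.

Katori introduced this process with $c=1$, first for $\beta=2$ \cite{Kat15} and then for all $\beta$ \cite{Kat16}. Other root systems are treated in \cite{Kat17}. The process was defined by its SDEs, with no matrix behind it. For $\beta\ne2$ its Schr\"odinger operator turned out to differ from the elliptic CMS operator. A limit $N\to\infty$ of correlation kernels at $\beta=2$ is discussed in \cite{Kat15}, and the construction of infinite-particle systems for general $\beta>0$ is posed as a problem in \cite[Sec.~5]{Kat16}.

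\medskip
\noindent{\bf Radial parts for affine Lie algebras}
\medskip

Radial parts of affine Casimir operators are heat operators with elliptic potentials \cite{EFK95,Kol15}. These computations are representation-theoretic and do not construct a random process. The closest probabilistic result is due to Defosseux \cite{Def19,Def21}. She showed that the radial part of a Brownian sheet on a compact Lie algebra is a space-time BM conditioned to stay in an affine Weyl chamber, and related it by time inversion to BM in an alcove. That model is additive and belongs to $\beta=2$, where the CMS potential vanishes. We use the same time inversion with a multiplicative model.

\medskip

Our matrices are indexed by $\Z$ and have the form
$$
G(u)=n(u)\,e^{a(u)/2}.
$$
The factor $n(u)$ is $N$-periodic, so it is a loop of $N\times N$ matrices over $\F$. The matrix $a(u)$ is diagonal, with $a_{i+N}=a_i+kNu$. Thus $G$ acts on loops by a dilation followed by a multiplication. It evolves by the same equations as BM on a symmetric space in Iwasawa coordinates. Our main result is as follows.

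\begin{quote}
{\it For $\beta=1,2,4$, the eigenvalues $e^{Y_j(u)}$ of $G(u)^*G(u)$ never collide. With $u=1/(k^2|t|)$, the points $Y_j(u)/(ku)$, $1\le j\le N$, seen from their center of mass, perform eDYS$^{(\beta,\beta/2)}$ seen from its center of mass.}
\end{quote}

The center of mass in (\ref{eDYS}) is an independent one-dimensional diffusion, so this describes the whole process. For $\beta=2$ we obtain Katori's model itself. For $\beta=1,4$ we obtain a matrix diffusion whose radial part has a nonzero elliptic CMS potential.

The difficulty is that the sum in (\ref{HO}) diverges when $l$ runs over $\Z$. It\^o's formula leaves a finite remainder that depends on the eigenvectors. We compute it exactly and show that the dilation cancels it when $c=\beta/2$.

Our second result is the limit $N\to\infty$ at fixed density, for all $\beta,c>0$. For the ordinary Dyson model, infinite systems were constructed in \cite{KT10,Osa12,Tsa16}; see \cite{AL26} for recent work.

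Section \ref{sec2} relates eDYS$^{(\beta,c)}$ to the CMS operator (Proposition \ref{CMS}) and unfolds it to a periodic system on the line. Section \ref{sec3} contains the anomaly formula (Lemma \ref{sumrule}) and the matrix model (Theorem \ref{main}). The infinite-particle limit is Theorem \ref{limit} in Sec.~\ref{sec4}. Section \ref{sec5} states what remains open.

\section{Elliptic Dyson Models with General Modular Speed}\label{sec2}

We use the notation
$$
\sigma=c|t|,\qquad \gamma=\frac kc,\qquad
f(y)=\frac{\sgn y}{e^{|y|}-1}=\frac12\coth\frac y2-\frac12\sgn y .
$$
The function $f$ is odd and decreases on each half-line. Appendix \ref{app} gives
\begin{equation}
(\log\theta_t)'(x)=\frac1\sigma\Big[-\frac xN+\frac12\sgn x+\sum_{m\in\Z}f\Big(\frac{x+mN}{\sigma}\Big)\Big],
\qquad 0<|x|<N.
\label{modular}
\end{equation}

A solution of (\ref{eDYS}) is required to have locally integrable drift terms. The pair terms cancel in the sum over $j$. Hence $\overline X$ and the centered coordinates solve separate equations with independent noises. If $(\log\theta_t)'(x)$ is replaced by $(\pi/N)\cot(\pi x/N)$, these become circular Dyson equations, with $\overline X$ playing the role of the gap between two particles. Such equations have solutions for every $\beta>0$, and distinct particles do not collide if $\beta\ge1$ \cite{CL01}. The replacement changes the drift by a function bounded on compact time intervals, so Girsanov's theorem carries both facts over to (\ref{eDYS}). By (\ref{modular}) the drift is the gradient of a concave function, which gives pathwise uniqueness.

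\subsection{Non-stationary elliptic CMS operator}

With $\eta$ the Dedekind function, set
$$
\Theta(t,x)=\eta\Big(\frac{2\pi\sqrt{-1}\,\sigma}{N}\Big)^{-(N-1)(N-2)/2}\,
\theta_t(\overline x)\prod_{j<l}\theta_t(x_l-x_j).
$$
The generator of (\ref{eDYS}) is $\mathcal L_t=\frac12\nabla^2+k\nabla\log\Theta\cdot\nabla$.

\begin{prop}\label{CMS}
We have $\Theta^k(\partial_t+\mathcal L_t)\Theta^{-k}=\partial_t+\frac12\nabla^2-V$, where
\begin{equation}
V=\frac{k(1-c)}2\nabla^2\log\Theta+\frac{k(k-c)}2|\nabla\log\Theta|^2 .
\label{V}
\end{equation}
If $c=k$, then up to a function of $t$ alone,
$$
V=k(k-1)\Big[\sum_{j<l}\wp(x_j-x_l)+\frac N2\wp(\overline x)\Big],
$$
where $\wp$ is the Weierstrass function with periods $N$ and $2\pi\sqrt{-1}\,\sigma$.
\end{prop}

\pf The conjugation formula holds with $V=\Theta^{-k}(\partial_t+\frac12\nabla^2)\Theta^k$. The function $\Theta$ is a constant multiple of a determinant of heat kernels at time $\sigma$ \cite[Prop.~5.6.3]{For10}, \cite[Prop.~3.2]{Kat16}. Therefore $\partial_t\Theta=-\frac c2\nabla^2\Theta$, and (\ref{V}) follows. Finally, $(\log\theta_t)''+\wp$ does not depend on $x$.\qed

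For $c=k$ this amounts to a known product solution of the non-stationary elliptic CMS equation \cite{EK95,Lan06}. It shows that the discrepancy found in \cite{Kat16} comes from the choice $c=1$.

\subsection{Unfolding and time inversion}

For a sequence $\xi=(\xi_j)_{j\in\Z}$ such that $x_j=j+\xi_j$ is increasing, put
$$
f_{jl}=f\Big(\frac{x_j-x_l}{\sigma}\Big),\qquad
b_j(t,\xi)=\frac\gamma{|t|}\Big[-\xi_j+\sum_{l\in\Z\setminus\{j\}}f_{jl}\Big].
$$
If $j>l$ and $x_j=x_l$, we set $f_{jl}=-f_{lj}=+\infty$. Consider
\begin{equation}
d\xi_j=dB_j+b_j(t,\xi)\,dt,\qquad x_j\le x_{j+1},\qquad j\in\Z .
\label{xi}
\end{equation}
A solution is {\it periodic} if $\xi_{j+N}=\xi_j$ and $B_{j+N}=B_j$. We write $\langle\xi\rangle$ for the average over a period.

\begin{lem}\label{unfold}
{\rm (i)} Let $X$ be eDYS$^{(\beta,c)}$ and $\zeta=\overline X/N-1/2$. There is a unique periodic solution of (\ref{xi}) with the same noise and with $x_j(-t_*)=X_j(-t_*)$, $1\le j\le N$. It satisfies
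\begin{equation}
X_j=j+\xi_j-\langle\xi\rangle+\zeta .
\label{split}
\end{equation}
Moreover,
\begin{equation}
d\zeta=d\langle B\rangle+\frac{\gamma}{|t|}\big[-\zeta+g_t(\zeta)\big]dt
\quad\mbox{with}\quad \zeta g_t(\zeta)\le0,
\label{com}
\end{equation}
and $\langle\xi\rangle$ solves (\ref{com}) with $g_t=0$.

{\rm (ii)} Let $c=k$ and $u=1/(k^2|t|)$. Then $\xi$ is a periodic solution of (\ref{xi}) if and only if $Y_j(u)=ku\,x_j(t)$ solves
\begin{equation}
dY_j=dW_j+k\Big[j+\sum_{l\in\Z\setminus\{j\}}f(Y_j-Y_l)\Big]du,
\qquad Y_{j+N}=Y_j+kNu,
\label{Y}
\end{equation}
where $dW_j=dB_j/\sigma$ are standard BMs in the time $u$.
\end{lem}

\pf (i) Insert (\ref{modular}) into (\ref{eDYS}) and extend $X$ by $X_{j+N}=X_j+N$. The first two terms of (\ref{modular}) give
$$
\sum_{1\le l\le N,\ l\ne j}\Big[-\frac{X_j-X_l}{N}+\frac12\sgn(j-l)\Big]=-(X_j-j-\zeta).
$$
The third gives $\sum_l f_{jl}$, because the terms with $l\equiv j \pmod N$ cancel in pairs. So the centered parts of (\ref{eDYS}) and (\ref{xi}) agree. Averaging over $j$ gives (\ref{com}) with $g_t(\zeta)=\sum_m f(N(\zeta+\frac12+m)/\sigma)$, which is odd and decreasing on $(-\frac12,\frac12)$.

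(ii) Here $1/\sigma=ku$ and $du=dt/\sigma^2$. Hence
$$
dY_j=\frac{dB_j}{\sigma}+k\Big[-\xi_j+\sum_{l\ne j}f(Y_j-Y_l)\Big]du+k(j+\xi_j)\,du .\qed
$$

\section{Eigenvalue Processes on Loop Groups}\label{sec3}

In this section $\beta=\dim_\R\F\in\{1,2,4\}$.

\subsection{Periodic matrices and their spectra}

Matrices act on $\ell^2=\ell^2(\Z;\F)$ from the left and scalars act from the right. Multiplicities are counted over $\F$. Let $(S\psi)(i)=\psi(i-N)$. A matrix is {\it periodic} if it commutes with $S$; its $N\times N$ blocks are then the Fourier coefficients of a loop. Let $e_{il}$ have the entry $1$ at the positions $(i+mN,l+mN)$, $m\in\Z$, and $0$ elsewhere. For periodic matrices define
$$
(T,T')={\rm Re}\sum_{i=1}^N(T^*T')_{ii},\qquad |T|^2=(T,T).
$$
This inner product is invariant under left and right multiplication by periodic unitary matrices. Let $T^{(d)}$ be the part of $T$ at the positions $(i,i+d)$. The space $\cA$ of periodic $T$ with $\sum_d(1+d^2)|T^{(d)}|^2<\infty$ is the space of Sobolev $H^1$ loops. It is a real Hilbert space with a continuous product, and it embeds continuously in the bounded operators.

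A {\it profile} is a real diagonal matrix $a$ with $a_{i+N}=a_i+\Delta$ for some $\Delta>0$. Profiles form an open subset of $\R^{N+1}$. Given a profile $a$ and an invertible $n\in\cA$, let
$$
G=ne^{a/2},\qquad M=G^*G .
$$
The operator $G$ is closed and injective on the domain of $e^{a/2}$, so $M$ is positive and self-adjoint.

\begin{lem}\label{spec}
There is an orthonormal basis $(\psi_j)_{j\in\Z}$ with $M\psi_j=e^{Y_j}\psi_j$, $Y_j\le Y_{j+1}$, and
\begin{equation}
Y_{j+N}=Y_j+\Delta,\qquad \psi_{j+N}=S\psi_j,\qquad |\psi_j(i)|\le Ce^{-\Delta|i-j|/2N}.
\label{decay}
\end{equation}
Up to a shift of the labels, the $Y_j$ depend continuously on $(n,a)$. A simple eigenvalue and its spectral projection depend smoothly on $(n,a)$.
\end{lem}

\pf Put $h=n^*n$, $K=(1+e^a)^{-1/2}$ and $F=(1+e^{-a})^{-1/2}$. On the vector $K\varphi$, the quadratic form of $1+M$ takes the value $\|K\varphi\|^2+\|nF\varphi\|^2$. Hence
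\begin{equation}
(1+M)^{-1}=K(K^2+FhF)^{-1}K .
\label{res}
\end{equation}
The middle inverse is bounded because $K^2+F^2=1$. The derivatives of $K_{ii}$ and $F_{ii}$ with respect to the profile decay exponentially in $|i|$. So (\ref{res}) is smooth in $(h,a)$ in operator norm.

Let $P_+$ and $P_-$ project onto the coordinates $i>0$ and $i\le0$. Both $K-P_-$ and $F-P_+$ are compact. Modulo compact operators, (\ref{res}) therefore equals $P_-(P_-+P_+hP_+)^{-1}P_-=P_-$. Thus the spectrum of $M$ in $(0,\infty)$ is discrete. Since $M$ is injective, its eigenvectors are complete. Continuity and smoothness follow from the Riesz formula for spectral projections.

We have $MS=e^\Delta SM$, so the logarithmic spectrum has period $\Delta$. The number of eigenvalues per period is constant along the segment from $h$ to $1$, and it equals $N$ at $h=1$. This gives the first two relations in (\ref{decay}). An eigenvector lies in the domain of $G$ and in the range of $G^*=e^{a/2}n^*$. Hence $e^{\pm a/2}\psi_j\in\ell^2$, which gives the third.\qed

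Let $U$ be the periodic unitary matrix with columns $\psi_j$, and write $\widetilde T=U^*TU$. Define
$$
\omega_j=\sum_{i\in\Z}(i-j)|\psi_j(i)|^2,\qquad \iota=\frac1N\sum_{j=1}^N\omega_j .
$$
The sequence $\omega_j$ has period $N$. The number $\iota$ is the flow of $U$ in the sense of Kitaev \cite{Kit06}, and the next lemma is known.

\begin{lem}\label{index}
The number $\iota$ is an integer. It vanishes for exactly one shift of the labels.
\end{lem}

\pf The matrix $p_{ij}=|U_{ij}|^2$ is doubly stochastic. So $\sum_{j\le m<i}p_{ij}-\sum_{i\le m<j}p_{ij}$ does not depend on $m$, and averaging over a period shows that it equals $\iota$. For $m=0$ it is the trace over $\F$ of $U^*P_+U-P_+$, which is of trace class by (\ref{decay}). If the difference of two orthogonal projections is of trace class, its trace is the multiplicity of the eigenvalue $1$ minus that of $-1$ \cite{ASS94}. Replacing $\psi_j$ by $\psi_{j+1}$ increases $\iota$ by one.\qed

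We perturb $G$ in the following directions $E_\alpha$, each of which has a band number $d_\alpha$:
\begin{itemize}
\item $E_\alpha=e_{ii}/2$ and $d_\alpha=0$, for $\alpha=i\in\{1,\dots,N\}$;
\item $E_\alpha=\varepsilon e_{i,i+d}/\sqrt2$ and $d_\alpha=d$, for $\alpha=(i,d,\varepsilon)$, where $1\le i\le N$, $d\ge1$, and $\varepsilon$ runs over the standard real basis of $\F$.
\end{itemize}
The matrices $H^\alpha=E_\alpha+E_\alpha^*$ form an orthonormal basis of the periodic Hermitian matrices. For each $d\geq 0$,
\begin{equation}
\sum_{\alpha:\,d_\alpha=d}[E_\alpha,E_\alpha^*]=k\sum_{i=1}^N(e_{ii}-e_{i+d,i+d})=0 .
\label{comm}
\end{equation}
The operator $Ge^{sE_\alpha}$ again has the form $ne^{a/2}$. Indeed, it is obtained by the substitution
\begin{equation}
a\mapsto a+se_{ii}\quad(d_\alpha=0),\qquad
n\mapsto ne^{sq_\alpha E_\alpha}\quad(d_\alpha\ge1),\qquad
q_\alpha=e^{(a_i-a_{i+d})/2}.
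\label{subs}
\end{equation}

\begin{lem}\label{var}
Suppose that the spectrum of $M$ is simple.

{\rm (i)} Under $G\mapsto Ge^{sE_\alpha}$, the number $Y_j$ becomes $Y_j+s\widetilde H^\alpha_{jj}+s^2R^\alpha_j+O(s^3)$, where
\begin{equation}
R_j^\alpha=\sum_{l\ne j}|\widetilde H^\alpha_{jl}|^2\Big[f(Y_j-Y_l)+\frac12\sgn(j-l)\Big]
+\frac12[\widetilde E_\alpha,\widetilde E_\alpha^*]_{jj}.
\label{R}
\end{equation}

{\rm (ii)} Under $a_i\mapsto a_i+si$, $i\in\Z$, the derivative of $Y_j$ at $s=0$ is $j+\omega_j$.
\end{lem}

\pf (i) Drop the index $\alpha$, and put $g=e^{sE}$ and $\lambda_l=e^{Y_l}$. Then
$$
gg^*=1+sH+\frac{s^2}{2}\big(H^2+[E,E^*]\big)+O(s^3).
$$
Let $g^*Mg\psi=\lambda\psi$ be a smooth branch of eigenvectors through $\psi_j$. The vector $\varphi=(g^*)^{-1}\psi$ satisfies $Mgg^*\varphi=\lambda\varphi$. Hence
$$
\lambda_l\langle\psi_l,gg^*\varphi\rangle=\lambda\langle\psi_l,\varphi\rangle,\qquad l\in\Z .
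$$
Normalize $\langle\psi_j,\varphi\rangle=1$. For $l\ne j$, the terms of order $s$ give $\langle\psi_l,\varphi'(0)\rangle=\lambda_l\widetilde H_{lj}/(\lambda_j-\lambda_l)$. The equation with $l=j$ then reads
$$
\frac{\lambda}{\lambda_j}=1+s\widetilde H_{jj}
+s^2\Big[\frac12\sum_l|\widetilde H_{jl}|^2+\frac12[\widetilde E,\widetilde E^*]_{jj}
+\sum_{l\ne j}\frac{\lambda_l|\widetilde H_{jl}|^2}{\lambda_j-\lambda_l}\Big]+O(s^3).
$$
Take the logarithm and use $\frac12+\lambda_l/(\lambda_j-\lambda_l)=\frac12\coth\frac{Y_j-Y_l}2$.

(ii) By (\ref{res}), $Y_j$ is locally a smooth function of the bounded diagonal matrices $K$ and $F$, whether or not they come from a profile. For a finitely supported variation $\delta a$, the computation above with $E=\delta a/2$ gives $\delta Y_j=\sum_i\delta a_i|\psi_j(i)|^2$. Apply this to the truncations of $\delta a_i=i$. The corresponding variations of $K$ and $F$ converge in norm, and the sums converge by (\ref{decay}).\qed

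\subsection{Sum rules and the anomaly}

We have to sum (\ref{R}) over $\alpha$. Summing over $\alpha$ before $l$ would turn the sign term into the meaningless series $\frac k2\sum_l\sgn(j-l)$. It\^o's formula prescribes the opposite order, and the next lemma evaluates the result. Fix an even, smooth, compactly supported function $\chi:\R\to[0,1]$ with $\chi=1$ on $[-1,1]$.

\begin{lem}\label{sumrule}
We have
\begin{equation}
\sum_\alpha\widetilde H^\alpha_{jj}\widetilde H^\alpha_{ll}=\delta_{jl}\quad(1\le j,l\le N),
\qquad
\sum_\alpha|\widetilde H^\alpha_{jl}|^2=k\quad(j\ne l),
\label{parseval}
\end{equation}
and
\begin{equation}
\lim_{D\to\infty}\ \frac12\sum_\alpha\chi\Big(\frac{d_\alpha}D\Big)\sum_{l\ne j}\sgn(j-l)\,|\widetilde H^\alpha_{jl}|^2=k(\iota-\omega_j).
\label{anomaly}
\end{equation}
\end{lem}

\pf The matrices $Ue_{jj}U^*$, $1\le j\le N$, are Hermitian and orthonormal, and $\widetilde H^\alpha_{jj}=(Ue_{jj}U^*,H^\alpha)$. Parseval's identity gives the first formula.

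Fix $j$. For $l=j+r$ with $r\ne0$ and a basis element $\varepsilon$, put $e=\varepsilon e_{jl}$ and $T=UeU^*$. Then
$$
|T|=1,\qquad (T,T^*)=(e,e^*)=0,\qquad |\widetilde H^\alpha_{jl}|^2=\sum_\varepsilon(T,H^\alpha)^2 .
$$
The Hermitian part of $T$ has squared norm $1/2$, and there are $\beta$ choices of $\varepsilon$. This gives the second formula.

For (\ref{anomaly}), apply Parseval's identity in each band:
\begin{equation}
\sum_\alpha\chi\Big(\frac{d_\alpha}D\Big)(T,H^\alpha)^2
=\frac12\sum_{d\in\Z}\chi\Big(\frac dD\Big)|T^{(d)}|^2
+\frac12\sum_{d\in\Z}\chi\Big(\frac dD\Big)\big(T^{(d)},(T^*)^{(d)}\big).
\label{bands}
\end{equation}
By (\ref{decay}) there are $C,\delta>0$, independent of $r$, with
\begin{equation}
|T^{(d)}|\le Ce^{-\delta|d-r|}.
\label{Tdecay}
\end{equation}
Since $(T,T^*)=0$, we may replace $\chi$ by $\chi-1$ in the last sum of (\ref{bands}). That sum is then at most $C^2\sum_{|d|\ge D}e^{-\delta(|d|+|r|)}$ in absolute value. Its total over $r$ tends to zero.

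The numbers $|T^{(d)}|^2$ form a probability distribution on $\Z$. To find its mean, let $Q={\rm diag}(i)_{i\in\Z}$ and $\Omega=U^*QU-Q$. The matrix $\Omega=U^*[Q,U]$ is periodic, decays exponentially off the diagonal, and has diagonal entries $\omega_j$. Using $e^*e=e_{ll}$ and $ee^*=e_{jj}$, we get
$$
\sum_d d\,|T^{(d)}|^2=(T,[T,Q])=(e,[e,Q+\Omega])=r+\omega_l-\omega_j .
$$
Taylor expansion at $d=r$ now gives
$$
\sum_d\chi\Big(\frac dD\Big)|T^{(d)}|^2
=\chi\Big(\frac rD\Big)+\frac{\omega_{j+r}-\omega_j}{D}\,\chi'\Big(\frac rD\Big)+\rho_r .
$$
For a fixed value of $p=d-r$, the segment from $r/D$ to $d/D$ meets the support of $\chi$ for $O(D+|p|)$ values of $r$. So (\ref{Tdecay}) implies $\sum_r|\rho_r|=O(1/D)$.

Multiply by $\sgn(j-l)=-\sgn r$ and sum over $r$. The terms $\chi(r/D)$ cancel because $\chi$ is even. The terms with $\chi'$ form a Riemann sum with a periodic weight of mean $\iota-\omega_j$. They converge to
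$$
-(\iota-\omega_j)\int_\R\sgn(x)\chi'(x)\,dx=2(\iota-\omega_j).
$$
The factors $1/2$ in (\ref{anomaly}) and (\ref{bands}), and the sum over $\varepsilon$, multiply this by $\beta/4$.\qed

\subsection{Brownian motion and its eigenvalues}

Let $w_\alpha$ be independent standard real BMs started from $0$ at the time $u_0=1/(k^2t_*)$. Choose an invertible $n(u_0)\in\cA$ and a profile $a(u_0)$ with $\Delta=kNu_0$.

\begin{df}\label{BM}
For $u\ge u_0$ let $G(u)=n(u)e^{a(u)/2}$, where
\begin{align}
a_i(u)&=a_i(u_0)+w_i(u)+ki\,(u-u_0),\qquad i\in\Z,\quad w_{i+N}=w_i, \label{a}\\
dn&=n\sum_{d_\alpha\ge1}\Big(q_\alpha E_\alpha\,dw_\alpha+\frac12q_\alpha^2E_\alpha^2\,du\Big). \label{n}
\end{align}
\end{df}

These equations give a meaning to the left-invariant Stratonovich equation
$$
dG=G\Big(\sum_\alpha E_\alpha\circ dw_\alpha+\frac k2\,Q\,du\Big),\qquad Q={\rm diag}(i)_{i\in\Z}.
$$
The profile $a(u)$ has $\Delta=kNu$. Hence $q_\alpha$ decays exponentially in $d_\alpha$, locally uniformly in $u$. Conditionally on $a$, (\ref{n}) is a linear SDE in $\cA$ with Hilbert-Schmidt noise coefficient, and it has a unique global solution \cite{DZ92}. Let $n'$ solve $dn'=-\sum q_\alpha E_\alpha n'\circ dw_\alpha$ from $n(u_0)^{-1}$. It\^o's formula gives $nn'=1$. Then $n'n$ is a continuous family of idempotents starting at $1$, so it equals $1$. Thus $n(u)$ stays invertible.

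\begin{thm}\label{main}
Let $\beta\in\{1,2,4\}$, and suppose that $G(u_0)^*G(u_0)$ has simple spectrum. Label the eigenvalues $e^{Y_j(u)}$ of $G(u)^*G(u)$ increasingly and continuously, with $\iota=0$ at time $u_0$.

{\rm (i)} Almost surely the spectrum is simple for all $u\ge u_0$, and $Y$ solves (\ref{Y}) with independent BMs $W_1,\dots,W_N$.

{\rm (ii)} Put $u=1/(k^2|t|)$. The process
$$
\frac1{ku}\Big(Y_j(u)-\frac1N\sum_{l=1}^NY_l(u)\Big),\qquad 1\le j\le N,\quad t\in[-t_*,0),
$$
has the law of the centered coordinates of eDYS$^{(\beta,\beta/2)}$. Every initial configuration without multiple points is obtained with a diagonal $G(u_0)$.
\end{thm}

\pf Let $\tau$ be the first time at which two eigenvalues meet. Before $\tau$, each $Y_j$ is locally a smooth function on $\cA\times\R^{N+1}$. After localization we may apply It\^o's formula in Hilbert space \cite{DZ92}. By (\ref{subs}), the contribution of $w_\alpha$ to the drift, including the $du$ term in (\ref{n}), is half the second derivative of $Y_j$ along $s\mapsto Ge^{sE_\alpha}$. So Lemma \ref{var} gives
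\begin{equation}
dY_j=\sum_\alpha\widetilde H^\alpha_{jj}\,dw_\alpha+\Big[k(j+\omega_j)+\sum_\alpha R^\alpha_j\Big]du .
\label{ito}
\end{equation}
By (\ref{parseval}) and L\'evy's theorem, the martingale parts for $1\le j\le N$ are independent standard BMs stopped at $\tau$. Extend them independently after $\tau$.

The series $\sum_\alpha R_j^\alpha$ converges absolutely, because $Y_j$ is smooth in $n$ and $q_\alpha$ decays exponentially. It therefore equals $\lim_{D\to\infty}\sum_\alpha\chi(d_\alpha/D)R^\alpha_j$. In this cutoff sum the commutators in (\ref{R}) cancel by (\ref{comm}). The terms with $f$ converge to $k\sum_{l\ne j}f(Y_j-Y_l)$, by (\ref{parseval}) and dominated convergence. The sign terms converge to $k(\iota-\omega_j)$ by (\ref{anomaly}). The two occurrences of $\omega_j$ cancel, and the drift in (\ref{ito}) is
$$
k\Big[j+\iota+\sum_{l\ne j}f(Y_j-Y_l)\Big].
$$
By Lemma \ref{var}(ii), $\iota$ is continuous on $[u_0,\tau)$. By Lemma \ref{index} it is an integer, so it stays zero. Thus (\ref{Y}) holds up to $\tau$.

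By Lemma \ref{unfold} and pathwise uniqueness, $Y$ agrees up to $\tau$ with the global solution of (\ref{Y}). That solution has no collisions, since $\beta\ge1$. The eigenvalues are continuous, so $\tau=\infty$. This proves (i), and (ii) follows from Lemma \ref{unfold}. For the last assertion take $n(u_0)=1$ and $a_j(u_0)=ku_0X_j(-t_*)$; then $U=1$ and $\iota=0$.\qed

\noindent{\bf Remark 1.}
Suppose that the drift $ki$ in (\ref{a}) is replaced by $k'i$. The same computation produces the additional term $(k'-k)(j+\omega_j)$, which depends on the eigenvectors. So $k'=k$ is the only choice for which the eigenvalues satisfy a closed system for all initial loops. The matrix model therefore selects the same modular speed as Proposition \ref{CMS}.

\medskip
\noindent{\bf Remark 2.}
The elliptic curve can be seen in the eigenvalue problem. Take $\F=\C$, and let $\varphi(z)\in\C^N$ be the generating function of the blocks of $e^{a/2}\psi$. With $h(z)$ the loop of $n^*n$, the equation $M\psi=\lambda\psi$ becomes
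$$
h(z)\varphi(z)=\lambda\,{\rm diag}(e^{-a_1},\dots,e^{-a_N})\,\varphi(e^{-\Delta}z).
$$
This is a $q$-difference equation on $\C^\times/e^{\Delta\Z}$. Since $\Delta=N/\sigma$, it is the curve of Proposition \ref{CMS}.

\section{Infinite-Particle Elliptic Dyson Models}\label{sec4}

Now $\beta>0$ and $c>0$ are arbitrary, and $2\gamma=\beta/c$.

\subsection{Estimates uniform in the number of particles}

Let $\xi,\xi'$ be two ordered configurations and $D=\xi-\xi'$. Since $f$ decreases on each half-line, every nondecreasing function $\phi$ satisfies
\begin{equation}
\big(\phi(D_j)-\phi(D_l)\big)(f_{jl}-f'_{jl})\le0 ,
\label{pair}
\end{equation}
where $f'_{jl}$ is formed from $\xi'$. For periodic configurations this gives
\begin{equation}
\sum_{j=1}^N\phi(D_j)\big(b_j(t,\xi)-b_j(t,\xi')\big)\le-\frac\gamma{|t|}\sum_{j=1}^N\phi(D_j)D_j .
\label{mono}
\end{equation}
Take $\phi(x)=x^{2p-1}$ and let $p\to\infty$. For two periodic solutions with the same noise we obtain
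\begin{equation}
\max_j|D_j(t)|\le(|t|/t_*)^\gamma\max_j|D_j(-t_*)| .
\label{contract}
\end{equation}
Put
$$
v(t)=\int_{|t|}^{t_*}(|t|/s)^{2\gamma}\,ds .
$$
Then $v(t)\le t_*$. If $\beta>c$, we also have $v(t)\le|t|/(2\gamma-1)$ for all $t_*$.

\begin{lem}\label{apriori}
Let $\xi$ be the periodic solution of (\ref{xi}) with $\xi(-t_*)=0$. Then $\E\,\xi_0(t)^2\le v(t)$ and $\E\,\xi_0(t)^4\le3v(t)^2$. On each compact interval $J\subset[-t_*,0)$,
\begin{equation}
\E\int_J\sum_{m\ge1}m f_{m0}\,dt\le C,\qquad
\E|\xi_0(t)-\xi_0(t')|^4\le C|t-t'|^{4/3},
\label{bounds}
\end{equation}
where $C$ depends only on $\beta$, $c$, $J$ and $\sup_Jv$.
\end{lem}

\pf By uniqueness, the law of $\xi$ is invariant under shifts of $j$. Also $b(t,0)=0$. Apply It\^o's formula to $\sum_{j=1}^N\xi_j^2$ and $\sum_{j=1}^N\xi_j^4$, and use (\ref{mono}) with $\xi'=0$. The moment bounds follow, since $v'=1-2\gamma v/|t|$.

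Write $J=[t_0,t_1]$ and $y_m=x_m-x_0$. If we keep the pair terms in the second moment, we get
$$
0\le v(t_0)+t_1-t_0+\E\int_J\frac{2\gamma}{|t|}\sum_{m\ge1}(y_m-m)f(y_m/\sigma)\,dt .
$$
The function $yf(y/\sigma)$ decreases on $y>0$. Treating $y\le m/2$ and $y>m/2$ separately, we find
$$
(y-m)f(y/\sigma)\le-\frac m2f(y/\sigma)+\frac m2f(m/2\sigma).
$$
The last term is summable in $m$. This proves the first bound in (\ref{bounds}).

For the second, let $t'<t=t'+h$ with $h\le1$. Put $\delta=h^{1/3}$ and $z=(1-\delta)\xi(t')$. Consecutive points $j+z_j$ are at least $\delta$ apart, and $f(y)\le2/y^2$ for $y>0$. Hence $\|b_0(s,z)\|_{L^4}\le C\delta^{-2}$ for $s\in J$. Let $A=\sup_{t'\le s\le t}\|\xi_0(s)-z_0\|_{L^4}$. It\^o's formula, (\ref{mono}) with $\xi'=z$, and H\"older's inequality give
$$
A^4\le C\delta^4+6hA^2+Ch\delta^{-2}A^3 .
$$
Thus $A\le Ch^{1/3}$. Finally, $\|\xi_0(t)-\xi_0(t')\|_{L^4}\le2A$.\qed

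\subsection{The infinite system and convergence}

\begin{df}
Let $I=[-t_*,0)$ or $I=(-\infty,0)$, and let $B_j$, $j\in\Z$, be independent BMs, identified with their increments. A {\rm shift-invariant solution} on $I$ is a continuous process $\xi$ satisfying (\ref{xi}), such that the law of $(\xi,B)$ is invariant under $j\mapsto j+1$ and, for every compact $J\subset I$,
\begin{equation}
\E\sup_J|\xi_0|<\infty,\qquad \E\int_J\sum_{m\ge1}mf_{m0}\,dt<\infty .
\label{class}
\end{equation}
\end{df}

The next lemma is an $L^1$ form of the coupling of shift-invariant solutions used by Funaki and Spohn \cite{FS97}.

\begin{lem}\label{unique}
Let $\xi,\xi'$ be shift-invariant solutions with the same $B$, and suppose that their joint law is shift-invariant. Then for $t_0<t$ in $I$,
$$
\E|\xi_0(t)-\xi_0'(t)|\le(|t|/|t_0|)^\gamma\,\E|\xi_0(t_0)-\xi'_0(t_0)| .
$$
\end{lem}

\pf The function $|t|^{-\gamma}D_j$ is absolutely continuous, with derivative $\gamma|t|^{-\gamma-1}\sum_l(f_{jl}-f'_{jl})$. Multiply by $\sgn D_j$, sum over $1\le j\le p$, and integrate. Pairs with both indices in this range contribute nonpositively, by (\ref{pair}). At most $2m$ pairs at distance $m$ have exactly one index in the range. By (\ref{class}), their expected contribution is bounded uniformly in $p$. Divide by $p$ and let $p\to\infty$.\qed

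\begin{lem}\label{exist}
Let $\xi^N$ be the periodic solution started from $0$, and $B^N$ its noise. Let $N\to\infty$, either with $t_*$ fixed, or with $t_*\to\infty$ and $\beta>c$. Then $(\xi^N,B^N)$ is tight for coordinatewise, locally uniform convergence. Every limit point is a shift-invariant solution.
\end{lem}

\pf In both cases $v$ is bounded on compact intervals, uniformly in $N$. Lemma \ref{apriori} and Kolmogorov's criterion give tightness. With Fatou's lemma they also give (\ref{class}) for any limit point $(\xi,B)$. Shift invariance passes to the limit. So does the independence of the future increments of $B$ from the past of $(\xi,B)$. It remains to verify (\ref{xi}), and we may assume almost sure convergence.

Fix $J$. For $j<l$ define measures on $J$ by $\mu^N_{jl}=\mu^N_{lj}=\gamma|t|^{-1}f^N_{lj}\,dt$. By (\ref{bounds}), the expectation of
$$
\sum_{j\in\Z}2^{-|j|}\Big[\sum_{i\le j<l}\mu^N_{il}(J)+\sum_{l\ne j}|l-j|\,\mu^N_{jl}(J)\Big]
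$$
is bounded in $N$. So for almost every sample there is a subsequence along which this expression is bounded and every $\mu^N_{jl}$ converges weakly. Along it, the tails of $\sum_l\mu_{jl}^N$ are uniformly small.

On the open set $\{t:x_j<x_l\}$ the densities converge locally uniformly. Its complement is Lebesgue null by (\ref{class}). The limit of $\mu^N_{jl}$ is therefore $\gamma|t|^{-1}f_{lj}\,dt+\nu_{jl}$, where $\nu_{jl}\ge0$ is carried by $\{x_j=x_l\}$. Put $Z_j=x_{j+1}-x_j$ and $L_j=\sum_{i\le j<l}\nu_{il}$. Then $L_j$ is a finite measure carried by $\{Z_j=0\}$. In the interior of $J$,
\begin{equation}
d\xi_j=dB_j+b_j(t,\xi)\,dt+L_{j-1}(dt)-L_j(dt).
\label{extra}
\end{equation}

To remove the $L_j$ we adapt the local time argument of C\'epa and L\'epingle \cite{CL01}. By (\ref{extra}), $Z_j$ is a nonnegative continuous semimartingale with martingale part $B_{j+1}-B_j$. By (\ref{class}), $\int_J dt/Z_j<\infty$. The occupation formula then shows that the local time of $Z_j$ at zero vanishes. By Tanaka's formula, the bounded variation part of $Z_j$ does not charge $\{Z_j=0\}$. On that set it equals $2L_j-L_{j-1}-L_{j+1}$. Hence
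$$
2L_j\le L_{j-1}+L_{j+1}\qquad\mbox{as measures}.
$$
Take densities $\ell_j(t)$ with respect to a common dominating measure. For almost every $t$, the sequence $\ell_j(t)$ is nonnegative and convex in $j$, and it vanishes whenever $Z_j(t)>0$. By (\ref{class}) and the Borel-Cantelli lemma, $\sup_J|\xi_j|=o(|j|)$. So at every time there are positive gaps arbitrarily far to the left and to the right. A nonnegative convex sequence vanishes between any two of its zeros. Thus all $L_j$ vanish.\qed

\begin{thm}\label{limit}
Let $\beta,c>0$, and let $X^N$ be eDYS$^{(\beta,c)}$ with $N$ particles, extended by $X^N_{j+N}=X_j^N+N$.

{\rm (i)} Fix $t_*<\infty$. There is a unique shift-invariant solution $\xi$ on $[-t_*,0)$ with $\xi(-t_*)=0$. If $X^N_j(-t_*)=j$, then $(X^N_j)_{j\in\Z}$ converges in law to $(j+\xi_j)_{j\in\Z}$ as $N\to\infty$.

{\rm (ii)} Let $\beta>c$. There is a unique shift-invariant solution $\xi$ on $(-\infty,0)$ with $\E|\xi_0(t)|=o(|t|^\gamma)$ as $t\to-\infty$. If
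$$
N\to\infty,\qquad t_*\to\infty,\qquad t_*^{-\gamma}\max_j|X^N_j(-t_*)-j|\to0,
$$
then $(X^N_j)_{j\in\Z}$ converges in law to $(j+\xi_j)_{j\in\Z}$.

In both cases the convergence is coordinatewise and locally uniform in time. The solution is strong, uniqueness holds pathwise and in law, and $\xi_j(t)\to0$ in $L^2$ as $t\uparrow0$.
\end{thm}

\pf Lemma \ref{exist} provides a solution. It satisfies $\E\,\xi_0(t)^2\le v(t)$ in case (i) and $\E\,\xi_0(t)^2\le|t|/(2\gamma-1)$ in case (ii). This gives the behavior as $t\uparrow0$. It also gives the growth condition in (ii), where $\gamma>1/2$.

Given two solutions, couple them so that they share $B$ and are conditionally independent given $B$. Their joint law is shift-invariant. They coincide by Lemma \ref{unique}, with $t_0=-t_*$ in (i) and $t_0\to-\infty$ in (ii). As in the Yamada-Watanabe theorem, every solution is therefore one and the same measurable function of $B$. The same argument on $I\cap(-\infty,t]$ shows that this function is adapted. By uniqueness, the whole sequence $\xi^N$ of Lemma \ref{exist} converges in law to $\xi$.

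In case (ii), (\ref{contract}) shows that the periodic solution started from $X^N_j(-t_*)-j$ has the same limit. By (\ref{split}), it remains to show that $\zeta$ and $\langle\xi\rangle$ tend to zero. Equation (\ref{com}) gives
$$
d\zeta^2\le2\zeta\,d\langle B\rangle+\frac{dt}N-\frac{2\gamma}{|t|}\zeta^2dt,
\qquad\mbox{so}\qquad
\E\,\zeta(t)^2\le\Big(\frac{|t|}{t_*}\Big)^{2\gamma}\zeta(-t_*)^2+\frac{v(t)}N .
$$
Here $|\zeta(-t_*)|\le1/2$, and $\zeta(-t_*)=0$ in case (i). The right side thus tends to zero uniformly on compact intervals. Doob's inequality for the stochastic integral then gives $\sup_J|\zeta|\to0$ in probability. The same argument applies to $\langle\xi\rangle$.\qed

\noindent{\bf Remark 3.}
Part (i) with $c=1$ constructs the infinite-particle limit of Katori's model for every $\beta>0$. For the speed $c=\beta/2$ we have $\gamma=1$, so part (ii) also holds for every $\beta>0$. All initial configurations then have the same limit as soon as $t_*/N\to\infty$.

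\section{Concluding Remarks}\label{sec5}

Theorem \ref{main} concerns the speed $c=\beta/2$. We do not claim a matrix model for $c=1$ and $\beta\ne2$. Remark 1 and Proposition \ref{CMS} both suggest taking eDYS$^{(\beta,\beta/2)}$ as the elliptic Dyson model at general $\beta$. It would be natural to look for similar models for the other affine root systems of \cite{Kat17}.

The limit $t_*\to\infty$ remains open when $\beta\le c$, because $v(t)$ then diverges. We also expect that the point process in Theorem \ref{limit}(ii) tends to the ${\rm Sine}_\beta$ process as $t\to-\infty$. This is not proved here.

\appendix
\section{Formulas for the Theta Function}\label{app}

For ${\rm Im}\,\tau>0$ and $q=e^{\pi\sqrt{-1}\,\tau}$, we use $\eta(\tau)=q^{1/12}\prod_{m\ge1}(1-q^{2m})$ and
$$
\vartheta_1(z;\tau)=2q^{1/4}\sin(\pi z)\prod_{m\ge1}(1-q^{2m})\big(1-q^{2m}e^{2\pi\sqrt{-1}\,z}\big)\big(1-q^{2m}e^{-2\pi\sqrt{-1}\,z}\big).
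$$
By Jacobi's imaginary transformation, $\vartheta_1(z;\tau)$ equals $e^{-\pi\sqrt{-1}\,z^2/\tau}\vartheta_1(z/\tau;-1/\tau)$ up to a factor independent of $z$. With $z=x/N$ and $\tau=2\pi\sqrt{-1}\,\sigma/N$, this gives
$$
\theta_t(x)=C(t)\,e^{-x^2/2N\sigma}\sinh\frac{x}{2\sigma}
\prod_{m\ge1}\big(1-e^{-(mN-x)/\sigma}\big)\big(1-e^{-(mN+x)/\sigma}\big).
$$
Its logarithmic derivative is (\ref{modular}).

\end{document}
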